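\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Co}{\mathsf{Co}}

\begin{document}
\title{A Direct Proof of the Embedding Theorem\\ for Radial Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rauhut's characterization of the continuous and the
compact embeddings $(M^p_s)_{rad}(\R^d)\hookrightarrow (M^q_t)_{rad}(\R^d)$,
for all $d\geq 2$, $1\leq p\leq q\leq\infty$ and $s,t\in\R$. It uses no frames,
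coverings or sequence spaces. Sufficiency follows from a pointwise decay
estimate for the short time Fourier transform of a radial distribution.
Necessity follows from the same estimate, applied to rotation averages of
shifted Gaussians. The sufficiency argument also covers general coorbit spaces
of invariant elements. As a supplement we characterize the embeddings for
arbitrary invariant, polynomially moderate weights.
\end{abstract}

\section{Introduction}

Time-frequency analysis describes a function on $\R^d$ by its short time
Fourier transform (STFT), a function of position $x$ and frequency $\omega$.
Feichtinger's modulation space $M^p_s(\R^d)$ consists of the distributions
whose STFT, multiplied by $(1+|\omega|)^s$, lies in $L^p(\R^{2d})$.
Examples are the Feichtinger algebra $S_0=M^1_0$ and the Sobolev spaces
$H^s=M^2_s$, see \cite{GrBook}.

Rauhut \cite[Theorem 3.5]{Rau} discovered that the radial subspaces admit
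embeddings which fail for the full spaces. Let $d\geq2$,
$1\leq p\leq q\leq\infty$ and $\alpha=1/p-1/q$. His theorem states that
\[
(M^p_s)_{rad}(\R^d)\hookrightarrow (M^q_t)_{rad}(\R^d)
\quad\Longleftrightarrow\quad t-s\leq\alpha(d-1),
\]
and that the embedding is compact exactly when $p<q$ and the inequality is
strict.

The proof in \cite{Rau}, the only one we know of, transfers the problem to
sequence spaces. It uses the Banach frames for invariant coorbit spaces from
\cite{Rau2}, an interpolation theorem for voice transforms and a double retract
argument. It then needs a three-parameter covering of $\R^{2d}$ by invariant
sets, with estimates of their measures, from Rauhut's thesis.

Here we work with the STFT itself. The STFT of a radial distribution is
constant on the $SO(d)$-orbit of $z=(x,\omega)$, and a tube around this orbit
has volume at least $c(1+|z|)^{d-1}$. So an $L^p$ bound forces decay of order
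$(1+|z|)^{-(d-1)/p}$, and the embeddings follow at once. For the converse we
test on the rotation average of a time-frequency shifted Gaussian. Only its
weighted $M^1$-norm and one value of its STFT have to be estimated, because the
first part of the proof supplies the other norms. The only facts from
time-frequency analysis that enter are the inversion formula and the
completeness of the modulation spaces.

Several of these ideas have a history. Deriving compact embeddings from the
decay of radial functions goes back to Strauss \cite{Strauss} and Lions
\cite{Lions}; see \cite{SickS} for Besov and Triebel-Lizorkin spaces, and
\cite{HV,SkTi} for the role of large orbits. Local maximal functions are a
standard tool of Feichtinger and Gr\"ochenig \cite{FG}. Our compactness step is
a variant of the tightness criterion of D\"orfler, Feichtinger and Gr\"ochenig
\cite{DFG}; see also \cite{PT} for embeddings without symmetry. The quotient
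(\ref{def_H}) and the averaged time-frequency shifts both appear in \cite{Rau}.
Our contribution is to obtain both halves of the theorem from one pointwise
estimate. The radial Gabor frames and the approximation rates of \cite{Rau} are
neither used nor reproved.

Section 2 contains the pointwise estimate. We state it on a locally compact
group, where the proof is no longer than on $\R^{2d}$. Section 3 treats radial
distributions. The complete proof of Rauhut's theorem consists of Sections
\ref{sec_not}, \ref{sec_decay}, \ref{sec_stft} and \ref{sec_main}. The other
two subsections are supplements. Section \ref{sec_coorbit} recovers the
sufficiency part of the abstract criterion \cite[Theorem 2.12]{Rau}. Section
\ref{sec_weights} treats general weights and shows that the necessity part of
that criterion is false as stated.

\section{Spaces of invariant functions}

\subsection{Notation and preliminaries}\label{sec_not}

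Let $\G$ be a locally compact group, and write $|E|$ for the left Haar measure
of a set $E$. Let $\A$ be a compact group acting continuously on $\G$ by
automorphisms. Fix a compact neighborhood $U=U^{-1}=\A(U)$ of the identity.
(For the main theorem one may read $\G=\R^{2d}$, $\A=SO(d)$ and $xU=x+U$.)
The letters $c,C$ denote positive constants that may change from line to line.

A function $F$ on $\G$ is \emph{invariant} if $F(Ax)=F(x)$ for all $A\in\A$.
A \emph{weight} is a positive continuous invariant function $m$ with
$m(xy)\leq m(x)w(y)$ for some continuous function $w$. We write
\[
\|F|L^p_m\|:=\|mF|L^p(\G)\|,\qquad F^\#(x):=\sup_{u\in U}|F(xu)|.
\]
Let $\rho$ be any positive function on $\G$ with
\begin{equation}\label{def_rho}
|\A(xU)|\,\geq\, c\,\rho(x),\qquad x\in\G.
\end{equation}
Throughout the paper $1\leq p\leq q\leq\infty$, the functions $m,v$ are
weights, and
\begin{equation}\label{def_H}
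\alpha:=\frac1p-\frac1q,\qquad H(x):=\frac{v(x)}{m(x)\rho(x)^\alpha}.
\end{equation}

\subsection{Decay and compactness}\label{sec_decay}

\begin{Lemma}\label{lem_decay}
Every continuous invariant function $F$ satisfies
\[
m(x)\rho(x)^{1/p}|F(x)|\,\leq\, C\|F^\#|L^p_m\|,\qquad x\in\G.
\]
\end{Lemma}

\begin{proof}
Let $y=A(xu)$ with $A\in\A$, $u\in U$. Then $Ax=yu'$ with $u'=A(u^{-1})\in U$,
so
\[
m(x)|F(x)|=m(yu')|F(yu')|\leq C\,m(y)F^\#(y).
\]
Take the $L^p$-norm over $y\in\A(xU)$ and use (\ref{def_rho}).
\end{proof}

\begin{Theorem}\label{thm_abstract}
Let $\cF$ be a set of continuous invariant functions with
$\sup_{F\in\cF}\|F^\#|L^p_m\|<\infty$.
\begin{itemize}
\item[(a)] If $H$ is bounded, then $\cF$ is bounded in $L^q_v$.
\item[(b)] If $H$ vanishes at infinity and $\cF$ is equicontinuous at each
point, then $\cF$ is totally bounded in $L^q_v$.
\end{itemize}
\end{Theorem}

\begin{proof}
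By Lemma \ref{lem_decay} we have $m|F|\leq C\rho^{-1/p}$ for $F\in\cF$. For
$q=\infty$ this says $v|F|\leq CH$. For $q<\infty$ we have $(q-p)/p=q\alpha$,
so
\[
(v|F|)^q=(v/m)^q\,(m|F|)^{q-p}\,(m|F|)^p\leq C\,H^q\,(m|F|)^p.
\]
In both cases, for every measurable $E\subset\G$,
\begin{equation}\label{tail}
\|\chi_EF|L^q_v\|\,\leq\, C\sup_{x\in E}H(x),\qquad F\in\cF.
\end{equation}
Taking $E=\G$ gives (a). For (b), let $\epsilon>0$. By (\ref{tail}) there is a
compact set $K$ with $\|\chi_{\G\setminus K}F|L^q_v\|\leq\epsilon$ for all
$F\in\cF$. Since $\cF$ is pointwise bounded and equicontinuous, the
Arzel\`a-Ascoli theorem shows that $\{\chi_KF: F\in\cF\}$ is totally bounded in
the supremum norm, hence in $L^q_v$. A finite $\epsilon$-net for this set is a
$2\epsilon$-net for $\cF$.
\end{proof}

\subsection{Embeddings of coorbit spaces}\label{sec_coorbit}

This subsection is not used later. Let $\pi$ be an irreducible unitary
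representation of $\G$ on a Hilbert space $\cH$, and let $\sigma$ be a unitary
representation of $\A$ on $\cH$, both strongly continuous, with
$\pi(Ax)\sigma(A)=\sigma(A)\pi(x)$. Put $V_gf(x)=\langle f,\pi(x)g\rangle$.
As in \cite[Section 2.1]{Rau}, assume that $m,v$ are moderate on both sides,
that $w$ is an invariant control weight for $L^p_m$ and $L^q_v$, and that some
$\sigma$-invariant vector $g_0\neq0$ satisfies $V_{g_0}g_0\in L^1_w$.

The coorbit space $\Co L^p_m$ consists of those $f$ in the anti-dual of
$\cH^1_w=\{h\in\cH: V_{g_0}h\in L^1_w\}$ for which the norm
$\|V_{g_0}f|L^p_m\|$ is finite. It is a Banach space, and every window $g\neq0$
with $V_gg\in L^1_w$ gives an equivalent norm \cite[Section 4]{FG}. Its
$\sigma$-invariant elements form the closed subspace $(\Co L^p_m)_\A$.

\begin{Cor}
Take $\rho(x)=|\A(xU)|$. If $H$ is bounded, then
$(\Co L^p_m)_\A\hookrightarrow(\Co L^q_v)_\A$. If $H$ vanishes at infinity, the
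embedding is compact.
\end{Cor}

\begin{proof}
Choose an invariant $\phi\in C_c(\G)$, $\phi\geq0$, with integral $1$ and
support so close to the identity that $g:=\int\phi(y)\pi(y)g_0\,dy\neq0$. The
vector $g$ is invariant, because the compact group $\A$ preserves Haar measure.
Also $V_gg\in L^1_w$, since it is an average of two-sided translates of
$V_{g_0}g_0$ over a compact set. For $f$ in the unit ball of $(\Co L^p_m)_\A$
the function $V_gf(x)=\int V_{g_0}f(y)\phi(x^{-1}y)\,dy$ is invariant. With
$1/p+1/p'=1$ it satisfies
\begin{align*}
(V_gf)^\#(x)&\leq\|\phi\|_\infty\int_{U\operatorname{supp}\phi}|V_{g_0}f(xy)|\,dy,\\
|V_gf(x)-V_gf(x')|&\leq\|\phi(x^{-1}\cdot)-\phi(x'^{-1}\cdot)\,|L^{p'}_{1/m}\|.
\end{align*}
Right translations by elements of a compact set are uniformly bounded on
$L^p_m$, so the first line gives $\|(V_gf)^\#|L^p_m\|\leq C$. The second line
gives equicontinuity. Now apply Theorem \ref{thm_abstract}.
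\end{proof}

In \cite[Theorem 2.12]{Rau} the hypotheses are placed on samples $H(x_i)$,
where the sets $\A(x_iW)$ cover $\G$ and $W=W^{-1}=\A(W)$ is relatively
compact. That version follows as well. If $x\in\A(x_iW)$, then
$\A(x_iU)\subset\A(xWU)$. So the quotient (\ref{def_H}), formed with a
neighborhood containing $WU$, is at most $CH(x_i)$ on $\A(x_iW)$.

\section{Radial time-frequency analysis}

\subsection{The STFT and modulation spaces}\label{sec_stft}

From now on $d\geq2$ and $\G=\R^{2d}$. The group $\A=SO(d)$, with normalized
Haar measure $dA$, acts on $z=(x,\omega)$ by $Az=(Ax,A\omega)$. We take
$U=B\times B$, where $B$ is the closed unit ball of $\R^d$, and
\[
\rho(z):=(1+|z|)^{d-1}.
\]
To check (\ref{def_rho}), note that every $y\in\R^d$ with
$|x|\leq|y|\leq|x|+1$ lies in $Ax+B$ for some $A$. Then $\A(z+U)$ contains
$\{y\}\times(A\omega+B)$. By Fubini's theorem
\[
|\A(z+U)|\geq|B|^2\big((1+|x|)^d-|x|^d\big)\geq|B|^2(1+|x|)^{d-1}.
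\]
The same holds with $\omega$ in place of $x$, and (\ref{def_rho}) follows.

Weights are now required to satisfy $m(z+z')\leq C(1+|z'|)^Nm(z)$ for some
$N\geq0$. Examples are $\rho$ and $m_s(z)=(1+|\omega|)^s$. Products and real
powers of weights are weights. If $|\Psi(z)|\leq Ce^{-c|z|^2}$, then
$m|F*\Psi|\leq C\,(m|F|)*\big((1+|\cdot|)^N|\Psi|\big)$, so Young's inequality
gives
\begin{equation}\label{young}
\|F*\Psi|L^p_m\|\leq C\|F|L^p_m\|.
\end{equation}

Let $g(y)=2^{d/4}e^{-\pi|y|^2}$ and $g_z(y)=e^{2\pi i\omega\cdot y}g(y-x)$. The
STFT of $f\in\cS'(\R^d)$ is $Vf(z)=\langle f,g_z\rangle$. We use two textbook
facts \cite[Sections 11.2 and 11.3]{GrBook}.
\begin{itemize}
\item For $f\in\cS'$ and $h\in\cS$, the function $Vf$ is continuous and
polynomially bounded, $Vh$ decreases rapidly, and
\begin{equation}\label{inversion}
\langle f,h\rangle=\int_{\R^{2d}}Vf(z)\overline{Vh(z)}\,dz.
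\end{equation}
\item The modulation space $M^p_m=\{f\in\cS': Vf\in L^p_m\}$ is a Banach space
with norm $\|f|M^p_m\|=\|Vf|L^p_m\|$. (Any other nonzero Schwartz window gives
an equivalent norm.)
\end{itemize}
We write $M^p_s=M^p_{m_s}$. By (\ref{inversion}) and H\"older's inequality,
convergence in $M^p_m$ implies convergence in $\cS'$. So the radial
distributions form a closed subspace $(M^p_m)_{rad}$. Since
$g_{Az}(y)=g_z(A^{-1}y)$, the STFT of a radial distribution is invariant.
Finally, a Gaussian integral gives, for $z'=(x',\omega')$,
\begin{equation}\label{gauss}
Vg_z(z')=e^{\pi i(\omega-\omega')\cdot(x+x')}\,\Phi(z-z'),
\qquad \Phi(z):=e^{-\pi|z|^2/2}.
\end{equation}
Taking $h=g_z$ in (\ref{inversion}) therefore yields
\begin{equation}\label{repro}
|Vf|\leq|Vf|*\Phi.
\end{equation}

\subsection{Embeddings of radial modulation spaces}\label{sec_main}

We begin with the sufficient conditions.

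\begin{Lemma}\label{lem_suff}
For $f\in(M^p_m)_{rad}$ and $z\in\R^{2d}$ we have
\begin{equation}\label{strauss}
m(z)\rho(z)^{1/p}|Vf(z)|\leq C\|f|M^p_m\|.
\end{equation}
If $H$ is bounded, then $(M^p_m)_{rad}\hookrightarrow(M^q_v)_{rad}$. If $H$
vanishes at infinity, the embedding is compact.
\end{Lemma}

\begin{proof}
We apply Lemma \ref{lem_decay} and Theorem \ref{thm_abstract} to the functions
$Vf$ with $f$ in the unit ball of $(M^p_m)_{rad}$. By (\ref{repro}) we have
$(Vf)^\#\leq|Vf|*\Phi^\#$, and $\Phi^\#(z)\leq Ce^{-|z|^2}$. So
$\|(Vf)^\#|L^p_m\|\leq C$ by (\ref{young}). For $|z_1|,|z_2|\leq R$, formula
(\ref{gauss}) and the mean value theorem give
\[
|Vg_{z_1}(z')-Vg_{z_2}(z')|\leq C_R\,|z_1-z_2|\,e^{-|z'|^2}.
\]
By (\ref{inversion}) and H\"older's inequality,
$|Vf(z_1)-Vf(z_2)|\leq C_R|z_1-z_2|$. This is the required equicontinuity.
\end{proof}

The necessary conditions are obtained on the closed cone where position and
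frequency are parallel,
\[
\Gamma:=\{(a\theta,b\theta):\ a,b\in\R,\ \theta\in S^{d-1}\}.
\]

\begin{Lemma}\label{lem_nec}
If $(M^p_m)_{rad}\hookrightarrow(M^q_v)_{rad}$, then $H$ is bounded on
$\Gamma$. If the embedding is compact, then $H(z)\to0$ as $|z|\to\infty$ in
$\Gamma$.
\end{Lemma}

\begin{proof}
Put $m_*:=m\rho^{1/p-1}$. For $z=(a\theta,b\theta)\in\Gamma$ consider the
radial Schwartz function
\[
f_z:=\frac1{m_*(z)}\int_{SO(d)}g_{Az}\,dA.
\]
By (\ref{gauss}) we have $\|g_{Az}|M^1_{m_*}\|\leq Cm_*(Az)=Cm_*(z)$, so
$\|f_z|M^1_{m_*}\|\leq C$. Lemma \ref{lem_suff} gives
$(M^1_{m_*})_{rad}\hookrightarrow(M^p_m)_{rad}$, because the quotient
(\ref{def_H}) for this pair of spaces equals $1$. Hence
\begin{equation}\label{upper}
\|f_z|M^p_m\|\leq C.
\end{equation}

Next we evaluate $Vf_z$ at $z$. The phase factor of $Vg_{Az}(z)$ in
(\ref{gauss}) equals $1$, since
$(A\omega-\omega)\cdot(Ax+x)=ab\,(A\theta-\theta)\cdot(A\theta+\theta)=0$.
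Moreover, $|Az-z|=|z|\,|A\theta-\theta|\leq1$ whenever $A\theta$ lies in the
spherical cap of radius $(1+|z|)^{-1}$ around $\theta$. This cap has normalized
area at least $c/\rho(z)$, and $A\theta$ is uniformly distributed on $S^{d-1}$.
Thus
\[
Vf_z(z)=\frac1{m_*(z)}\int_{SO(d)}\Phi(Az-z)\,dA
\geq\frac{c}{m_*(z)\rho(z)}=\frac{c}{m(z)\rho(z)^{1/p}}.
\]
Now (\ref{strauss}), applied in $M^q_v$, yields
\begin{equation}\label{lower}
\|f_z|M^q_v\|\geq c\,v(z)\rho(z)^{1/q}\,Vf_z(z)\geq c\,H(z).
\end{equation}
The first claim follows from (\ref{upper}) and (\ref{lower}).

For each fixed $z'$ we have
$|Vf_z(z')|\leq m_*(z)^{-1}e^{-\pi(|z|-|z'|)^2/2}\to0$ as $|z|\to\infty$,
since $1/m_*$ grows at most polynomially. So $0$ is the only possible limit in
$M^q_v$ of a sequence $f_{z_n}$ with $|z_n|\to\infty$. If the embedding is
compact, (\ref{upper}) therefore forces $\|f_z|M^q_v\|\to0$. Then $H(z)\to0$ by
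(\ref{lower}).
\end{proof}

Rauhut's theorem follows by inserting the weights $m_s$ and $m_t$.

\begin{Theorem}[{\cite[Theorem 3.5]{Rau}}]\label{thm_main}
Let $d\geq2$, $1\leq p\leq q\leq\infty$, $s,t\in\R$ and $\alpha=1/p-1/q$.
\begin{itemize}
\item[(a)] The space $(M^p_s)_{rad}(\R^d)$ embeds continuously into
$(M^q_t)_{rad}(\R^d)$ if and only if $t-s\leq\alpha(d-1)$.
\item[(b)] It embeds compactly if and only if $p<q$ and $t-s<\alpha(d-1)$.
\end{itemize}
\end{Theorem}

\begin{proof}
For $m=m_s$ and $v=m_t$ we have
\[
H(z)=(1+|\omega|)^{t-s}(1+|z|)^{-\alpha(d-1)}
\leq(1+|z|)^{\max\{t-s,0\}-\alpha(d-1)}.
\]
So both conditions are sufficient by Lemma \ref{lem_suff}. The points
$(0,\omega)$ and $(x,0)$ belong to $\Gamma$, and
\[
H(0,\omega)=(1+|\omega|)^{t-s-\alpha(d-1)},\qquad
H(x,0)=(1+|x|)^{-\alpha(d-1)}.
\]
So both conditions are necessary by Lemma \ref{lem_nec}.
\end{proof}

The case $p=1$, $q=2$, $s=0$ shows that $(S_0)_{rad}(\R^d)$ embeds into
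$H^{(d-1)/2}_{rad}(\R^d)$. It embeds compactly into $H^t_{rad}(\R^d)$ exactly
for $t<(d-1)/2$, and in particular into $L^2_{rad}(\R^d)$.

\subsection{General weights}\label{sec_weights}

Lemma \ref{lem_suff} involves $H$ on all of $\R^{2d}$, whereas Lemma
\ref{lem_nec} sees only $\Gamma$. For general weights the condition on $\Gamma$
is the correct one. Let $\delta(z):=\operatorname{dist}(z,\Gamma)$. This
function is invariant and Lipschitz, so $1+\delta$ is a weight.

\begin{Lemma}\label{lem_cone}
For every $N\geq0$ we have $(M^q_v)_{rad}=(M^q_{v(1+\delta)^N})_{rad}$ with
equivalent norms.
\end{Lemma}

\begin{proof}
Let $f$ be radial. Identify $z$ with $\zeta=x-i\omega\in\C^d$ and write
$\zeta\cdot\zeta=\sum_j\zeta_j^2$. Then $Vf(z)=e^{-\pi|x|^2}E(\zeta)$, where
$E(\zeta)=\int f(y)g(y)e^{2\pi y\cdot\zeta}dy$, understood in the
distributional sense, is entire. The homogeneous Taylor polynomials of $E$ are
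radial on $\R^d$, so each is a multiple of a power of $\zeta\cdot\zeta$. Hence
$E$ depends only on $\zeta\cdot\zeta$. (This description of the Bargmann
transform of a radial distribution can be found in \cite[Theorem 3.1]{CRT}.)
Since $2|x|^2=|z|^2+\operatorname{Re}(\zeta\cdot\zeta)$, the quantity
$e^{\pi|z|^2/2}|Vf(z)|$ also depends only on $\zeta\cdot\zeta$.

Choose $\varphi\in\R$ with $e^{-2i\varphi}\zeta\cdot\zeta\geq0$. Then
$\zeta=e^{i\varphi}(\xi+i\eta)$ with orthogonal vectors $\xi,\eta\in\R^d$ and
$|\xi|\geq|\eta|$. Choose $\lambda\in[0,1]$ with
$\lambda^2|\xi|^2=|\xi|^2-|\eta|^2$, and let $z^*\in\Gamma$ correspond to
$\zeta^*=\lambda e^{i\varphi}\xi$. Then $\zeta^*\cdot\zeta^*=\zeta\cdot\zeta$
and, since $(1-\lambda)^2\leq1-\lambda^2$,
\[
|z-z^*|^2=(1-\lambda)^2|\xi|^2+|\eta|^2\leq2|\eta|^2=|z|^2-|z^*|^2.
\]
Consequently
\begin{equation}\label{offcone}
|Vf(z)|\leq e^{-\pi|z-z^*|^2/2}\,|Vf(z^*)|.
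\end{equation}
Using $\delta(z)\leq|z-z^*|$, and (\ref{repro}) at the point $z^*$, we get
\begin{align*}
(1+\delta(z))^N|Vf(z)|
&\leq C\int|Vf(z')|\,e^{-|z-z^*|^2-|z^*-z'|^2}dz'\\
&\leq C\int|Vf(z')|\,e^{-|z-z'|^2/2}dz'.
\end{align*}
Now (\ref{young}) gives one of the two norm inequalities. The other is trivial.
\end{proof}

\begin{Theorem}
The embedding $(M^p_m)_{rad}\hookrightarrow(M^q_v)_{rad}$ holds if and only if
$H$ is bounded on $\Gamma$. It is compact if and only if $H(z)\to0$ as
$|z|\to\infty$ in $\Gamma$.
\end{Theorem}

\begin{proof}
Necessity is Lemma \ref{lem_nec}. For sufficiency, let $z_0$ be a point of
$\Gamma$ nearest to $z$. As $H$ is a weight, there is $N\geq0$ such that
\[
H(z)(1+\delta(z))^{-N}\leq C\,\frac{H(z_0)}{1+\delta(z)},\qquad z\in\R^{2d}.
\]
The right hand side is bounded under the first condition. Under the second it
vanishes at infinity, because $|z|\leq|z_0|+\delta(z)$. Apply Lemma
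\ref{lem_suff} with the target weight $v(1+\delta)^{-N}$, and then Lemma
\ref{lem_cone}.
\end{proof}

\begin{Remark}
Take $p=q$, $m=1$ and $v=1+\delta$. Then $(M^p_m)_{rad}=(M^p_v)_{rad}$ by Lemma
\ref{lem_cone}. But $v/m$ is unbounded, since $\Gamma$ is a proper closed cone.
So the ``only if'' part of \cite[Theorem 2.12(a)]{Rau} fails, already for the
Heisenberg group with $\A=SO(d)$. The cause is the interpolation statement
\cite[Theorem 2.3]{Rau}. By (\ref{offcone}), every $f\in(M^\infty_0)_{rad}$
satisfies $|Vf(z)|\leq e^{-\pi\delta(z)^2/2}\|f|M^\infty_0\|$, so $|Vf|$ cannot
equal $1$ along a sequence on which $\delta\to\infty$. The necessity in Theorem
\ref{thm_main} is deduced in \cite{Rau} from this abstract criterion, and Lemma
\ref{lem_nec} replaces that step.
\end{Remark}

\end{document}
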